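\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{An elementary proof of linear extension for dual bounded sequences.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a sequence in the unit ball of $\mathbb{C}^n$ which is dual bounded in $H^p$. A theorem of E.~Amar says that $S$ is $H^s$ interpolating, with a linear extension operator, for $1\le s<p$. We give a short proof, for every $1<p\le\infty$, from the sub-mean value inequality and H\"older's inequality. No theorem on Carleson measures is used. For uniform algebras and for the polydisc, where a Carleson condition is assumed, the same operator removes the restriction ``$p\le2$ or $p=\infty$''.
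\end{abstract}
\maketitle

\section{Introduction}

Write $\B$ for the unit ball of $\mathbb{C}^n$, $\sigma$ for the normalized measure on $\partial\B$, and $p'$ for the exponent conjugate to $p$. For $a\in\B$ and $z\in\overline{\B}$ put
\[
w(a):=(1-|a|^2)^n,\qquad k_a(z):=(1-\bar a\cdot z)^{-n},\qquad P_a(z):=w(a)|k_a(z)|^2 .
\]

\begin{Definition}
A sequence $S\subset\B$ is \emph{dual bounded} in $H^p(\B)$ if there are a constant $C$ and functions $\rho_a\in H^p(\B)$ with
\[
\forall a,b\in S,\qquad \|\rho_a\|_p\le C,\qquad \rho_a(b)=\delta_{ab}\,w(a)^{-1/p}.
\]
It is $H^s(\B)$ \emph{interpolating with the linear extension property} (LEP) if some bounded linear map $E:\ell^s(S)\to H^s(\B)$ satisfies
\[
\forall\nu\in\ell^s(S),\ \forall a\in S,\qquad E\nu(a)=\nu_a\,w(a)^{-1/s}.
\]
\end{Definition}

For finite $p$ one may equally normalize by $\|k_a\|_{p'}\simeq w(a)^{-1/p}$, see \cite[1.4.10]{Ru}.

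In the disc, dual boundedness implies interpolation with the same exponent, by L.~Carleson \cite{Ca} and by H.~Shapiro and A.~Shields \cite{SS}. In the ball, E.~Amar obtained the implication with an arbitrarily small loss.

\begin{Theorem}\label{ball}
Let $1\le s<p\le\infty$. Every sequence which is dual bounded in $H^p(\B)$ is $H^s(\B)$ interpolating with the LEP.
\end{Theorem}

For $p\le2$ and $p=\infty$ this is \cite[Theorem 1.2]{Am06}. The proof there combines Khintchine's inequalities, P.~Thomas' theorem \cite{Th} that an $H^1$ interpolating sequence generates a Carleson measure, and L.~H\"ormander's embedding theorem \cite{Ho}.

The closest earlier work, and the simplest proof we know, is Amar's sequel \cite{Am07}, which covers all $p$. It replaces random signs by a pointwise H\"older inequality. It still quotes Thomas' theorem, and it then checks size and smoothness estimates for a kernel in order to quote the balayage theorem of Amar and A.~Bonami \cite{AB}.

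The proof below quotes none of these results. With $1/s=1/p+1/q$, the operator is
\begin{equation}\label{E}
E\nu:=\sum_{a\in S}\nu_a\,w(a)^{1+1/q'}\rho_a\,k_a^2 ,
\end{equation}
and H\"older's inequality reduces its boundedness to an $L^q$ estimate for sums of the kernels $P_a$. Two telescoping arguments give this estimate.
\begin{itemize}
\item The increments of the spherical means of $\log|f|$ count the separated zeros of $f$. Applied to the $\rho_a$, this gives $\sup_{a\in S}\sum_{b\in S}w(b)P_a(b)<\infty$.
\item Listing the points of $S$ by their distance from the variable $z$ turns this bound directly into the $L^q$ estimate.
\end{itemize}
So there are no area estimates for zero varieties, Carleson windows, covering lemmas, maximal functions or interpolation of operators. The complete proof is in subsections \ref{zeros}--\ref{end}, which can be read now. Sections 2--5 prove the version for uniform algebras.

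Several ideas are borrowed. The series \eqref{E} with $k_a$ in place of $k_a^2$, and the splitting of $\nu$ into two factors, come from \cite{Am06}; the pointwise use of H\"older's inequality comes from \cite{Am07}. Higher powers of the kernel are familiar from the formulas of P.~Jones \cite{Jo} and B.~Berndtsson \cite{Be}. Lemma \ref{thomas} is a form of Thomas' theorem, and the idea of reading it off the zero set of one dual function is, as we recall it, also his; we know no reference for the averaging proof given here. Inequality \eqref{parts} adapts the ``integration by parts'' inequality of potential theory (I.~Verbitsky and R.~Wheeden \cite{VW}; see also \cite{KV}). For $q=2$ it is close to the Vinogradov--Senichkin test \cite{Ni}.

\section{Uniform algebras.}

The setting is that of \cite{Am06}. Here $A$ is a uniform algebra on a compact space $X$ carrying a probability measure $\sigma$, and $H^p(\sigma)$ is the closure of $A$ in $L^p(\sigma)$, taken weak-* if $p=\infty$. A character $a$ of $A$ belongs to $\M_p$ if there is $k_a\in H^{p'}(\sigma)$ with
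\[
\forall f\in A,\qquad f(a)=\langle f,k_a\rangle:=\int_X f\,\overline{k_a}\,d\sigma .
\]
This formula then defines $f(a)$ for all $f\in H^p(\sigma)$. The sets $\M_p$ increase with $p$.

\begin{Definition}
A sequence $S\subset\M_p$ is \emph{dual bounded} in $H^p(\sigma)$ if some bounded family $\{\rho_a\}_{a\in S}$ in $H^p(\sigma)$ satisfies $\rho_a(b)=\delta_{ab}\|k_a\|_{p'}$ on $S$. For $p=\infty$ we ask only that $\rho_a(b)=\delta_{ab}$, which is weaker since $\|k_a\|_1\ge1$.

A sequence $S\subset\M_s$ is $H^s(\sigma)$ \emph{interpolating with the LEP} if some bounded linear map $E:\ell^s(S)\to H^s(\sigma)$ satisfies $E\nu(a)=\nu_a\|k_a\|_{s'}$ on $S$.
\end{Definition}

The remaining terms in the next statement are defined in sections 3 and 4.

\begin{Theorem}\label{alg}
Let $1\le s<p\le\infty$ and assume the structural hypotheses. A Carleson sequence $S\subset\M_s$ which is dual bounded in $H^p(\sigma)$ is $H^s(\sigma)$ interpolating with the LEP.
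\end{Theorem}

This contains \cite[Theorem 2.6]{Am06}, where $2<p<\infty$ is excluded.

\section{Reproducing kernels.}

We write $k_{r,a}:=k_a/\|k_a\|_r$. Implied constants never depend on the points of $S$ or on the coefficients of a sum.

\subsection{Products.}\label{prod}
Let $1\le s<\infty$ and $1/s=1/p+1/q$. If $f\in H^p(\sigma)$ and $g\in H^q(\sigma)$, then $fg\in H^s(\sigma)$, and $(fg)(b)=f(b)g(b)$ for $b\in\M_s$. Indeed this holds for $f,g\in A$, and we pass to the limit in one factor at a time. For a factor in $H^\infty(\sigma)$ the products converge weakly in $L^s(\sigma)$, which is enough.

\subsection{Structural hypotheses.}
These are the following inequalities from \cite{Am06}. We need them only for $a\in S$ and for finite $p,q,r$.
\begin{align*}
SH(r):&\quad \|k_a\|_r\|k_a\|_{r'}\lesssim\|k_a\|_2^2 &&(r>1),\\
SH(p,s):&\quad \|k_a\|_{s'}\lesssim\|k_a\|_{p'}\|k_a\|_{q'} &&(1/s=1/p+1/q).
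\end{align*}
Since $k_a(a)=\|k_a\|_2^2$, the first one reads $k_{r,a}(a)\gtrsim\|k_a\|_{r'}$.

\section{Carleson sequences.}

Let $1\le r\le\infty$ and $0<m\le\infty$. Call a family of functions $\{g_a\}_{a\in S}$ \emph{$(r,m)$-bounded} if, for finitely supported $\mu$,
\[
\Big\|\Big(\sum_{a\in S}|\mu_ag_a|^m\Big)^{1/m}\Big\|_r\lesssim\|\mu\|_r ,
\]
with a maximum inside when $m=\infty$. The condition gets weaker as $m$ grows. A bounded family in $L^r(\sigma)$ is $(r,r)$-bounded.

\begin{Definition}
Let $1\le r<\infty$. A sequence $S\subset\M_{r'}$ is \emph{$r$-Carleson} if $\|\sum_a\mu_ak_{r,a}\|_r\lesssim\|\mu\|_r$, and \emph{weakly $r$-Carleson} if $\{k_{r,a}\}$ is $(r,2)$-bounded. It is \emph{Carleson} if it is $r$-Carleson for every finite $r$.
\end{Definition}

For $r\le2$ the weak condition is automatic. For $r\ge2$ it follows from the strong one, as observed in \cite{Am06}: integrate the inequality
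\[
\Big(\sum|x_a|^2\Big)^{r/2}=\Big(\operatorname*{mean}_{\pm}\Big|\sum\pm x_a\Big|^2\Big)^{r/2}\le\operatorname*{mean}_{\pm}\Big|\sum\pm x_a\Big|^r
\]
with $x_a=\mu_ak_{r,a}$.

\section{Main results}

The following statement records which exponents are needed. Theorem \ref{alg} is its case (ii) with $r=t=2q$.

\begin{Theorem}\label{precise}
Let $1\le s<p\le\infty$ and $1/s=1/p+1/q$. Let $S\subset\M_s$ be dual bounded in $H^p(\sigma)$, and assume $SH(p,s)$ if $p<\infty$. Then $S$ is $H^s(\sigma)$ interpolating with the LEP in each of these cases:
\begin{enumerate}
\item[(i)] $p\le2$, $S$ is weakly $q$-Carleson, and $SH(q)$ holds;
\item[(ii)] $1/q=1/r+1/t$ with $r,t$ finite, $S$ is weakly $r$-Carleson and weakly $t$-Carleson, and $SH(r)$, $SH(t)$, $SH(r,q)$ hold.
\end{enumerate}
\end{Theorem}

The only tool is H\"older's inequality, in this form.

\begin{Lemma}\label{holder}
If $\{f_a\}$ is $(p,l)$-bounded and $\{g_a\}$ is $(q,m)$-bounded, with $1/s:=1/p+1/q\in(0,1]$, then $\{f_ag_a\}$ is $(s,j)$-bounded, where $1/j=1/l+1/m$.
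\end{Lemma}

\begin{proof}
On the support of $\nu$ put $\lambda_a:=|\nu_a|^{s/p}$ and $\mu_a:=|\nu_a|^{s/q}$. At each point of $X$,
\[
\|(\nu_af_ag_a)_a\|_{\ell^j}\le\|(\lambda_af_a)_a\|_{\ell^l}\,\|(\mu_ag_a)_a\|_{\ell^m}.
\]
The $L^s$ norm of the right side is $\lesssim\|\lambda\|_p\|\mu\|_q=\|\nu\|_s$.
\end{proof}

\subsection{Proof of theorem \ref{precise}.}
Put $g_a:=k_{q,a}$ in case (i) and $g_a:=k_{r,a}k_{t,a}$ in case (ii). The first family is $(q,2)$-bounded by assumption, and $2\le p'$ in that case. The second is $(q,1)$-bounded by the lemma. So both are $(q,p')$-bounded. Since $\{\rho_a\}$ is $(p,p)$-bounded, the lemma shows that $\{\rho_ag_a\}$ is $(s,1)$-bounded.

In both cases the structural hypotheses give $g_a(a)\gtrsim\|k_a\|_{q'}$. Hence the numbers
\[
c_a:=\frac{\|k_a\|_{s'}}{\rho_a(a)g_a(a)}
\]
are bounded, by $SH(p,s)$ if $p<\infty$ and because $q=s$ if $p=\infty$. Therefore $E\nu:=\sum_a\nu_ac_a\rho_ag_a$ satisfies $\|E\nu\|_s\lesssim\|\nu\|_s$ for finitely supported $\nu$. By \ref{prod}, $E\nu\in H^s(\sigma)$ and $E\nu(a)=\nu_a\|k_a\|_{s'}$. These properties extend to $\ell^s(S)$ by density. \qed

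\begin{Remark}
Case (i) is Theorem 5.1 of \cite{Am06}, and case (ii) with $p=\infty$ corresponds to Theorem 5.2. The arXiv statement of the latter lists the weak Carleson condition for one exponent $r>s$ only, but its proof goes through Lemma 5.3 of that paper, which requires the condition at the complementary exponent $t$ too. We have listed both.

The second is redundant if $t\le\max(2,r)$. To see this when $2<t<r$, write $1/t=(1-\theta)/2+\theta/r$. H\"older's inequality and $SH(r)$ give
\[
\|k_a\|_t\ge\|k_a\|_2^2/\|k_a\|_{t'}\ge\|k_a\|_2^{1+\theta}\|k_a\|_{r'}^{-\theta}\gtrsim\|k_a\|_2^{1-\theta}\|k_a\|_r^{\theta}.
\]
So $|k_{t,a}|\lesssim|k_{2,a}|^{1-\theta}|k_{r,a}|^\theta$, a $(t,2)$-bounded family by lemma \ref{holder}. For larger $t$ we make no claim without the second condition. This point does not affect theorems \ref{ball} and \ref{alg}.
\end{Remark}

\section{The polydisc and the ball.}

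\subsection{The polydisc.}
For $a\in\D^n$ and $1\le p<\infty$ we have $\|k_a\|_{p'}\simeq\prod_j(1-|a_j|^2)^{-1/p}$. The structural hypotheses follow, and theorem \ref{alg} gives:

\begin{Theorem}
Let $1\le s<p\le\infty$. A Carleson sequence which is dual bounded in $H^p(\D^n)$ is $H^s(\D^n)$ interpolating with the LEP.
\end{Theorem}

The range $2<p<\infty$ is treated in \cite{Am19} by means of product BMO, for $n=2$, and for larger $n$ under an assumption on interpolation spaces. See \cite{CD} for the relations between the various Carleson conditions in $\D^n$.

\subsection{Separated zeros in the ball.}\label{zeros}
We return to the notation of the introduction. The following basic facts are all we use about $\B$; see \cite[2.2, 3.2, 3.3, 5.1.2, 5.6]{Ru} and \cite[1.5]{Zh}.
\begin{itemize}
\item The involutive automorphism $\varphi_a$ exchanging $0$ and $a$ satisfies $w(\varphi_a(b))=w(b)P_a(b)$. Any automorphism sending $0$ to $a$ is $\varphi_a\circ U$ with $U$ unitary.
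\item The distance $d(a,b):=\operatorname{artanh}|\varphi_a(b)|$ and the measure $d\tau:=(1-|z|^2)^{-n-1}dV$, with $V$ the normalized volume, are invariant under automorphisms.
\item If $f\in H^1(\B)$, then $f(a)=\int f\,\overline{k_a}\,d\sigma$, and $f\circ\varphi_a\in H^1(\B)$ has norm $\int|f|P_a\,d\sigma$. In particular $\int P_a\,d\sigma=1$.
\item $|1-\bar a\cdot z|^{1/2}$ satisfies the triangle inequality on $\overline\B$.
\end{itemize}

\begin{Lemma}\label{blaschke}
Let $0<\delta\le1/4$. Suppose that $f\in H^1(\B)$, $f(0)=1$, and $f$ vanishes on a set $Z$ whose points are at mutual distance $d\ge2\delta$. Then
\[
\sum_{c\in Z}w(c)\le C(n,\delta)\log\|f\|_1 .
\]
\end{Lemma}

\begin{proof}
For $h\not\equiv0$ holomorphic in $\B$ put
\[
m_h(t):=\int_{\partial\B}\log|h(\zeta\tanh t)|\,d\sigma(\zeta),\qquad
J_h(z):=m_{h\circ\varphi_z}(1)-\log|h(z)| .
\]
Thus $J_h(z)$ is the mean of $\log|h|$ at distance $1$ from $z$, minus its value at $z$. The function $m_h$ is finite for $t>0$. It is nondecreasing, by subharmonicity on the complex lines through $0$, and so $J_h\ge0$. If $h(0)=0$, the same argument for $\lambda\mapsto h(\lambda\zeta)/\lambda$ shows that $m_h(t)-\log\tanh t$ is nondecreasing. Since $m_{h\circ U}=m_h$ for unitary $U$, we have $J_{h\circ\psi}=J_h\circ\psi$ for every automorphism $\psi$.

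Take $z$ with $d(0,z)=t>0$ and average the identity
\[
J_h(Uz)=\int_{\partial\B}\log\big|h\big(U\varphi_z(\zeta\tanh1)\big)\big|\,d\sigma(\zeta)-\log|h(Uz)|
\]
over the unitary group. The average of $\log|h(Uy)|$ is $m_h(d(0,y))$. For $y=\varphi_z(\zeta\tanh 1)$ we have $d(z,y)=1$, so $|1-t|\le d(0,y)\le1+t$. Hence
\begin{equation}\label{sandwich}
m_h(|1-t|)-m_h(t)\le\int_{\partial\B}J_h(\zeta\tanh t)\,d\sigma(\zeta)\le m_h(1+t)-m_h(t).
\end{equation}

In the coordinates $z=\zeta\tanh t$ we have $w\,d\tau=2n|z|^{2n-1}dt\,d\sigma$. Also $0\le m_f\le\log\|f\|_1$, by concavity of the logarithm. So the upper bound in \eqref{sandwich} telescopes:
\begin{equation}\label{total}
\int_\B J_f\,w\,d\tau\le2n\int_0^\infty\big(m_f(1+t)-m_f(t)\big)\,dt\le2n\log\|f\|_1 .
\end{equation}

Now let $c\in Z$ and $h:=f\circ\varphi_c$, so that $h(0)=0$. For $0<t<\delta$ the lower bound in \eqref{sandwich} is at least $\log(\tanh\frac34/\tanh\frac14)\ge\log2$. With $D_c:=\{z:d(c,z)<\delta\}$, this gives
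\[
\int_{D_c}J_f\,d\tau=\int_{D_0}J_h\,d\tau\ge\tau(D_0)\log2 .
\]
The balls $D_c$, $c\in Z$, are disjoint, and $w\ge e^{-2n\delta}w(c)$ on $D_c$ because $w(z)=(\cosh d(0,z))^{-2n}$. So the left side of \eqref{total} is at least $e^{-2n\delta}\tau(D_0)\log2\,\sum_{c\in Z}w(c)$.
\end{proof}

\begin{Lemma}\label{thomas}
If $S$ is dual bounded in $H^p(\B)$, $1\le p\le\infty$, then
\begin{equation}\label{M}
M:=\sup_{a\in S}\sum_{b\in S}w(b)P_a(b)<\infty .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $a\in S$. The function $f:=w(a)^{1/p}\rho_a\circ\varphi_a$ equals $1$ at $0$ and vanishes on $Z:=\varphi_a(S\setminus\{a\})$. Since $P_a\,d\sigma$ is a probability measure and $w(a)P_a\le4^n$,
\[
\|f\|_1\le w(a)^{1/p}\|\rho_a\|_{L^p(P_ad\sigma)}\le4^nC .
\]
For $c=\varphi_a(b)\in Z$ we get $1=|f(0)-f(c)|\le4^nC\|1-k_c\|_\infty$. As $k_c\to1$ uniformly when $c\to0$, it follows that $d(a,b)=d(0,c)\ge2\delta$, for some $\delta\in(0,1/4]$ depending only on $n$ and $C$.

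This holds for all pairs of distinct points of $S$, hence of $Z$ by invariance. Lemma \ref{blaschke} now bounds $\sum_{b\in S}w(b)P_a(b)=1+\sum_{c\in Z}w(c)$ independently of $a$.
\end{proof}

\subsection{Sums of Poisson kernels.}

\begin{Lemma}\label{sums}
Assume \eqref{M}. Let $1\le q<\infty$ and $K:=q\,16^{n(q-1)}$. For finitely supported $\mu\ge0$, the function $u:=\sum_{a\in S}\mu_aw(a)^{1/q'}P_a$ satisfies
\[
\|u\|_{L^q(\sigma)}\le K(1+M)\|\mu\|_q .
\]
\end{Lemma}

\begin{proof}
The case $q=1$ is clear, so let $q>1$. Put $x_a:=\mu_aw(a)^{1/q'}$. Fix $z\in\overline\B$ and list the support of $\mu$ as $a_1,\dots,a_N$, so that $|1-\bar a_j\cdot z|$ is nondecreasing in $j$. For $j\ge i$ the triangle inequality gives $|1-\bar a_j\cdot a_i|\le4|1-\bar a_j\cdot z|$, that is, $P_{a_j}(z)\le16^nP_{a_j}(a_i)$. Hence
\[
T_i:=\sum_{j\ge i}x_{a_j}P_{a_j}(z)\le16^nu(a_i).
\]
We have $T_1=u(z)$, $T_{N+1}=0$ and $T_i^q-T_{i+1}^q\le q(T_i-T_{i+1})T_i^{q-1}$. Summing over $i$,
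\begin{equation}\label{parts}
\forall z\in\overline\B,\qquad u(z)^q\le K\sum_{a\in S}x_a\,u(a)^{q-1}P_a(z).
\end{equation}

The ordering no longer appears. Integrate \eqref{parts} against the measure $\eta:=\sigma+\sum_{b\in S}w(b)\delta_b$ on $\overline\B$, for which $\int P_a\,d\eta\le1+M$. We find that $I:=\int u^q\,d\eta$ is finite and, by H\"older's inequality, that
\[
I\le K(1+M)\sum_{a\in S}\mu_a\big(w(a)u(a)^q\big)^{1/q'}\le K(1+M)\|\mu\|_q\,I^{1/q'} .
\]
Thus $\|u\|_{L^q(\sigma)}\le I^{1/q}\le K(1+M)\|\mu\|_q$.
\end{proof}

\subsection{Proof of theorem \ref{ball}.}\label{end}
Let $1/s=1/p+1/q$, so that $1\le q<\infty$. For finitely supported $\nu$ define $E\nu\in H^s(\B)$ by \eqref{E}. Since $k_a(a)=1/w(a)$, we have $E\nu(a)=\nu_aw(a)^{-1/s}$ for $a\in S$. On $\partial\B$,
\[
|E\nu|\le\Big(\max_{a:\,\nu_a\ne0}|\nu_a|^{s/p}|\rho_a|\Big)\Big(\sum_{a\in S}|\nu_a|^{s/q}w(a)^{1/q'}P_a\Big).
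\]
The first factor has $L^p$ norm at most $C\|\nu\|_s^{s/p}$: this is clear if $p=\infty$, and otherwise its $p$-th power is at most $\sum_a|\nu_a|^s|\rho_a|^p$. By lemmas \ref{thomas} and \ref{sums}, the second factor has $L^q$ norm at most $K(1+M)\|\nu\|_s^{s/q}$. Hence
\[
\|E\nu\|_s\le CK(1+M)\|\nu\|_s .
\]
So $E$ extends to a bounded linear operator from $\ell^s(S)$ to $H^s(\B)$. The extension still interpolates, because point evaluations are continuous. \qed

\subsection{Bergman classes.}
For an integer $k\ge0$ let $A^p_k(\B)$ be the Bergman space with weight $(1-|z|^2)^k$. Dual boundedness and the LEP are defined with $(1-|a|^2)^{n+k+1}$ in place of $w(a)$. As in \cite{Am06}, subordination \cite{Am78} gives:

\begin{Corollary}
Let $1\le s<p\le\infty$. Every sequence which is dual bounded in $A_k^p(\B)$ is $A_k^s(\B)$ interpolating with the LEP.
\end{Corollary}

\begin{proof}
Once the weight is normalized, $A^p_k(\B)$ is isometric to the space of those $H^p$ functions on the ball of $\mathbb{C}^{n+k+1}$ which depend only on the first $n$ variables \cite[1.4.4]{Ru}. Apply theorem \ref{ball} to $S\times\{0\}$. Every term of \eqref{E} then depends only on these variables.
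\end{proof}

\end{document}
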